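\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\h{\mathfrak h}
\def\la{\langle}
\def\ra{\rangle}
\def\e{\varepsilon}
\def\Id{{\rm Id}}
\def\Re{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Smoothing for the Benjamin--Ono equation by quasimodes]
{A short proof of the smoothing properties of the Benjamin--Ono equation on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'erard, Kappeler, and Topalov showed that Tao's gauge transform of a solution of the
Benjamin--Ono equation in $H^s(\T,\R)$, $s\ge0$, evolves linearly up to a smoother
remainder, because it approximates the Birkhoff map at high frequencies. We give a short
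proof of these theorems, with the same exponents, bounds in time, and optimality statements.
The Szeg\H{o} projections of the functions $e^{i\partial_x^{-1}u}e^{inx}$ are quasimodes of
the Lax operator. Expanding them in its eigenbasis replaces the Neumann series and the
multilinear estimates of the original proof by the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns real valued solutions of the Benjamin--Ono (BO) equation
\cite{Benj}, \cite{Ono},
\begin{equation}\label{BO}
\partial_t u={\rm H}[\partial_x^2u]-\partial_x u^2\,,\qquad x\in\T:=\R/2\pi\Z\,,\ t\in\R\,,
\end{equation}
where ${\rm H}$ is the Fourier multiplier with symbol $-i\,{\rm sign}(n)$. Let $H^s_{r,0}$
be the space of real valued elements of $H^s\equiv H^s(\T,\C)$ with mean zero. Global
well-posedness of \eqref{BO} in $H^s_{r,0}$ is due to Molinet \cite{Mol} for $s\ge0$ and to
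G\'erard, Kappeler, and Topalov \cite{GKT1} for $s>-1/2$.

Write $e_n:=e^{inx}$, $\la f|h\ra:=\frac1{2\pi}\int_0^{2\pi}f\overline h\,dx$,
$\|f\|^2:=\la f|f\ra$, and $\widehat f(n):=\la f|e_n\ra$. The Szeg\H{o} projector
$\Pi f:=\sum_{n\ge0}\widehat f(n)e_n$ maps $L^2$ onto the Hardy space $H_+$. If
$u\in H^0_{r,0}$ and $\partial_x^{-1}u$ is its primitive of mean zero, Tao's gauge transform
\cite{Tao} of $u$ is
\begin{equation}\label{gauge}
\mathcal G(u):=\partial_x\Pi\,\overline g=-i\,\Pi(\overline g\,u)\,,\qquad
g\equiv g(u):=e^{i\partial_x^{-1}u}\,.
\end{equation}
Isom, Mantzavinos, Oh, and Stefanov \cite{IMOS} found that, for $1/6<s\le1$, the gauge
transform of a solution differs from a free evolution by a smoother function. G\'erard,
Kappeler, and Topalov \cite{GKT} then obtained larger gains, for all $s\ge0$ and all times.
Our purpose is to give a simpler proof of their three main results
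\cite[Theorems 1--3]{GKT}, which we now state.

\subsection{Approximation by a linear flow}
Let $u(t)$ be the solution of \eqref{BO} with initial value $u_0\in H^s_{r,0}$. Put
$w(t):=\mathcal G(u(t))$, $w_0:=w(0)$, and
$$
w_L(t):=\sum_{n\ge1}e^{it(n^2-\|u_0\|^2)}\,\widehat w_0(n)\,e_n\,.
$$
The gains of regularity are
$$
\sigma(s):=\min\{2s,1\}\,,\qquad \tau(s):=\min\{s+\tfrac12,1\}\qquad (s\ne\tfrac12)\,,
$$
while $\sigma(\frac12)=\tau(\frac12)$ stands for an arbitrary fixed number smaller than $1$.

\begin{theorem}\label{thm1}
Let $s\ge0$ and let $\mathcal B\subset H^s_{r,0}$ be bounded. There is a constant $M$ such
that for all $u_0\in\mathcal B$ and $t\in\R$, with
$r(t):=u(t)-2\Re\big(ie^{i\partial_x^{-1}u(t)}w_L(t)\big)$,
$$
\|w(t)-w_L(t)\|_{s+\sigma(s)}+\|r(t)\|_{s+\sigma(s)}\le M(1+|t|)\,.
$$
If $0\le s<1/2$, there is $u_0\in H^s_{r,0}$ such that, whenever $t\ne0$ and $\e>0$, neither
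$w(t)-w_L(t)$ nor $r(t)$ lies in $H^{s+\sigma(s)+\e}$.
\end{theorem}

\subsection{Approximation with the BO frequencies}
The other two results involve the integrable structure of \eqref{BO}. We take the following
four facts from \cite{GK} and \cite{GKT1}. They are the only results on the BO equation that
we use without proof, and none of them involves the gauge transform.

\begin{itemize}
\item[(F1)] \cite[Section 2]{GK} For $u\in H^0_{r,0}$, the Lax operator
$L_uf:=Df-\Pi(uf)$, $D:=-i\partial_x$, is self-adjoint on $H_+$ with domain $H^1\cap H_+$.
Its spectrum consists of simple eigenvalues $\lambda_0<\lambda_1<\cdots$, and
$\gamma_n:=\lambda_n-\lambda_{n-1}-1\ge0$ for $n\ge1$. There is a unique orthonormal basis
of corresponding eigenfunctions $f_n$ with
\begin{equation}\label{normalisation}
\la f_0|1\ra>0\,,\qquad \la f_n|e_1f_{n-1}\ra>0\quad(n\ge1)\,.
\end{equation}
Each $f_n\in H_+$ depends continuously on $u\in H^0_{r,0}$.

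\item[(F2)] \cite{GK} One has $\lambda_n=n-\sum_{k>n}\gamma_k$ and
$\|u\|^2=2\sum_{k\ge1}k\gamma_k$. For $n\ge1$, the numbers
$$
\kappa_n:=\frac1{\lambda_n-\lambda_0}\prod_{1\le p\ne n}
\Big(1-\frac{\gamma_p}{\lambda_p-\lambda_n}\Big)>0\,,\qquad
\zeta_n:=\frac{\la1|f_n\ra}{\sqrt{\kappa_n}}
$$
satisfy $|\zeta_n|^2=\gamma_n$.

\item[(F3)] \cite[Appendix A, Proposition 5]{GKT1} Let $\h^\rho$ be the space of complex
sequences with $\|z\|_\rho^2:=\sum_{n\ge1}n^{2\rho}|z_n|^2<\infty$. For $s\ge0$, the
Birkhoff map $\Phi:u\mapsto(\zeta_n)_{n\ge1}$ is a homeomorphism from $H^s_{r,0}$ onto
$\h^{s+1/2}$. Both $\Phi$ and $\Phi^{-1}$ are bounded on bounded sets.

\item[(F4)] \cite[Section 8]{GK}, \cite[Section 2]{GKT1} Solutions of \eqref{BO} in
$H^0_{r,0}$ satisfy $\zeta_n(u(t))=e^{it\omega_n}\zeta_n(u_0)$, where
$$
\omega_n:=n^2-\|u_0\|^2+\theta_n\,,\qquad \theta_n:=2\sum_{k>n}(k-n)\gamma_k(u_0)\,.
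$$
\end{itemize}

With the exact frequencies $\omega_n$, the error stays bounded in time. Define
$$
w_{L,*}(t):=\sum_{n\ge1}e^{it\omega_n}\,\widehat w_0(n)\,e_n\,,\qquad
r_*(t):=u(t)-2\Re\big(ie^{i\partial_x^{-1}u(t)}w_{L,*}(t)\big)\,.
$$

\begin{theorem}\label{thm2}
Let $s\ge0$ and let $\mathcal B\subset H^s_{r,0}$ be bounded. There is a constant $M$ such
that for all $u_0\in\mathcal B$ and $t\in\R$,
$$
\|w(t)-w_{L,*}(t)\|_{s+\tau(s)}+\|r_*(t)\|_{s+\tau(s)}\le M\,.
$$
\end{theorem}

\subsection{Approximation of the Birkhoff map}
Both theorems come from comparing $\Phi$ with the map $\Phi_0$ whose components are
\begin{equation}\label{Phi0}
\Phi_0(u)_n:=-\frac1{\sqrt n}\la u|ge_n\ra=-\frac i{\sqrt n}\,\widehat{\mathcal G(u)}(n)\,,
\qquad n\ge1\,.
\end{equation}

\begin{theorem}\label{thm3}
For $s\ge0$, the map $\Phi-\Phi_0$ sends $H^s_{r,0}$ continuously into
$\h^{s+1/2+\tau(s)}$ and is bounded on bounded sets. If $0<s<1/2$, its value at some
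$u\in H^s_{r,0}$ lies in none of the spaces $\h^{s+1/2+\tau(s)+\e}$, $\e>0$. Its value at
some $u\in H^{1/2}_{r,0}$ lies outside $\h^2$.
\end{theorem}

\subsection{Comments}
(i) The main difficulty is to compare $\la u|f_n\ra$ with $\la u|ge_n\ra$. In \cite{GKT},
the eigenvalue equation is solved for $g-e_{-n}f_n$ by a Neumann series in two auxiliary
operators. These are estimated in two norms, separately for $s\le1/2$ and $s>1/2$, and the
first term of the series requires a further multilinear estimate. We go in the opposite
direction and expand the explicit function $\Pi(ge_n)$ in the basis $(f_p)$. There is then
no equation to solve. One $L^2$ bound for $(L_u-\lambda_n)\Pi(ge_n)$ controls all terms with
$p\ne n$, for every $s\ge0$; see \eqref{key}. The product formula for
$\la f_n|e_1f_{n-1}\ra^2$ and the inversion of Toeplitz operators, used in \cite{GKT}, are
not needed either.

(ii) Quasimodes are a classical tool of spectral theory. From \cite{GKT} we keep the plan of
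deducing Theorems \ref{thm1} and \ref{thm2} from Theorem \ref{thm3}, the Hankel term $Q(u)$
below and its estimate, the estimate of $\kappa_n$ from its product formula, the use of a
telescoping sum for the phase of $f_n$, and, with small changes, the examples for
optimality. Identity \eqref{reconstruction} is a commutator form of a decomposition which
\cite{GKT} attributes to Tzvetkov. The convergence $e_{-n}f_n\to g$ was first proved in
\cite{GKT2}. All of these ingredients are proved here.

(iii) Kappeler and Montalto \cite{KM} give high frequency expansions near finite gap
potentials, and Huang \cite{Hu} compares $\Phi$ and $\Phi_0$ for small potentials in the
Wiener algebra. Chen \cite{Ch} applies Theorem \ref{thm1} to the Talbot effect.

\subsection{Organization and notation}
Section \ref{sec2} contains the proof of Theorem \ref{thm3} and Section \ref{sec3} those of
Theorems \ref{thm2} and \ref{thm1}. The two appendices supply an elementary commutator
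estimate and the value of a constant of modulus one.

We set $\la n\ra:=\max\{1,|n|\}$ and
$\|f\|_\rho^2:=\sum_{n\in\Z}\la n\ra^{2\rho}|\widehat f(n)|^2$. From now on $s\ge0$ is
fixed, $\tau:=\tau(s)$, and $\sigma:=\sigma(s)$. If $s=1/2$ we assume, as we may, that
$\tau>3/4$. Constants implied by $\lesssim$ and $O(\cdot)$ depend only on $s$, $\tau$, and
an upper bound for $\|u\|_s$. The properties of $\tau$ behind all upper bounds are
\begin{equation}\label{tau}
0<\tau\le\min\{s+\tfrac12,1\}\,,\qquad
\sum_{|j|\le m}\la j\ra^{-2s}\lesssim m^{2-2\tau}\quad(m\ge1)\,.
\end{equation}
We use the standard fact that multiplication is bounded from $H^{s+1}\times H^\rho$ to
$H^\rho$ for $0\le\rho\le s+1$. In particular $\|g\|_{s+1}\lesssim1$, and $g\in H^{s+1}$
depends continuously on $u\in H^s_{r,0}$. Since $u=\Pi u+\overline{\Pi u}$, we have the
factorization
\begin{equation}\label{factor}
g=\overline v/v\,,\qquad v:=e^{-i\partial_x^{-1}\Pi u}\in H^{s+1}\cap H_+\,,\qquad
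\widehat v(0)=1\,.
\end{equation}
Finally, $n\le p+|p-n|$ gives
\begin{equation}\label{peetre}
n\le2\la p\ra|p-n|\qquad\text{for distinct integers } n,p\ge0\,.
\end{equation}

\section{Proof of Theorem \ref{thm3}}\label{sec2}

Let $u\in H^s_{r,0}$. For $n\ge1$ put
$$
\varphi_n:=\Pi(ge_n)\,,\qquad \psi_n:=(\Id-\Pi)(ge_n)\,,\qquad
R_n:=(L_u-\lambda_n)\varphi_n\,.
$$
We first show that $\varphi_n$ is a quasimode.

\begin{lemma}\label{quasimode}
One has $\|\psi_n\|\lesssim n^{-s-1}$ and $\|R_n\|\lesssim n^{-s-\tau}$.
\end{lemma}

\begin{proof}
Since $Dg=ug$, we have $(D-n)(ge_n)=u\varphi_n+u\psi_n$. Applying $\Pi$ gives
$$
R_n=\Pi(u\psi_n)+(n-\lambda_n)\varphi_n\,.
$$
Here $\|\varphi_n\|\le1$, and $0\le n-\lambda_n=\sum_{k>n}|\zeta_k|^2\lesssim n^{-2s-1}$ by
(F2) and (F3). From $\psi_n=\sum_{k<-n}\widehat g(k)e_{k+n}$ and $\|g\|_{s+1}\lesssim1$ we
get
$$
\|\psi_n\|\lesssim n^{-s-1}\,,\qquad \|\psi_n\|_{L^\infty}\lesssim n^{-s-1/2}\,.
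$$
Let $u_{\le n}:=\sum_{|j|\le n}\widehat u(j)e_j$. Then $\|u-u_{\le n}\|\lesssim n^{-s}$, and
$\|u_{\le n}\|_{L^\infty}\lesssim n^{1-\tau}$ by \eqref{tau} and the Cauchy--Schwarz
inequality. Hence
$$
\|u\psi_n\|\le\|u_{\le n}\|_{L^\infty}\|\psi_n\|+\|u-u_{\le n}\|\,\|\psi_n\|_{L^\infty}
\lesssim n^{-s-\tau}+n^{-2s-1/2}\,.
$$
As $\tau\le s+1/2$, the lemma follows.
\end{proof}

By self-adjointness, $(\lambda_p-\lambda_n)\la f_p|\varphi_n\ra=\la f_p|R_n\ra$. Since
$|\lambda_p-\lambda_n|\ge|p-n|$, Parseval's identity yields
\begin{equation}\label{offdiagonal}
\sum_{p\ge0}(p-n)^2\,|\la f_p|\varphi_n\ra|^2\le\|R_n\|^2\,.
\end{equation}
This controls every coefficient of $\varphi_n$ except
$\alpha_n:=\la f_n|\varphi_n\ra=\la f_n|ge_n\ra$. The next lemma deals with $\alpha_n$ and
with the scaling factor $\kappa_n$.

\begin{lemma}\label{scalars}
One has {\rm(i)} $|\log(n\kappa_n)|\lesssim1/n$ and {\rm(ii)} $|\alpha_n-1|\lesssim1/n$.
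\end{lemma}

\begin{proof}
(i) For $p<n$, the $p$th factor in the product defining $\kappa_n$ is
$1+\gamma_p/(\lambda_n-\lambda_p)$. For $p>n$, it is the reciprocal of
$1+\gamma_p/(\lambda_{p-1}+1-\lambda_n)$. In both cases its logarithm has modulus at most
$\gamma_p/|p-n|\le2p\gamma_p/n$, by \eqref{peetre}. Sum over $p$, and use
$\lambda_n-\lambda_0=n+\sum_{k\le n}\gamma_k$ and $2\sum_pp\gamma_p=\|u\|^2$.

(ii) The functions $\tilde f_0:=1$ and $\tilde f_k:=e_1f_{k-1}$, $k\ge1$, form a second
orthonormal basis of $H_+$. From $\Pi(e_1h)=e_1\Pi h+\la e_1h|1\ra$ we get
$L_u\tilde f_k=(\lambda_{k-1}+1)\tilde f_k-\la\tilde f_k|u\ra$ for $k\ge1$, and so, as in
\cite{GK},
\begin{equation}\label{shift}
(\lambda_n-\lambda_{k-1}-1)\la\tilde f_k|f_n\ra=-\la\tilde f_k|u\ra\la1|f_n\ra\,,\qquad
k\ge1\,,\ n\ge0\,.
\end{equation}
For $k\ne n$ the first factor has modulus at least $1$. Put $g_n:=e_{-n}f_n$. Since
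$0<\la\tilde f_n|f_n\ra\le1$, we find for $n\ge1$
\begin{equation}\label{step}
\begin{aligned}
\|g_n-g_{n-1}\|^2&=2-2\la\tilde f_n|f_n\ra\le2-2\la\tilde f_n|f_n\ra^2
=2\sum_{k\ne n}|\la\tilde f_k|f_n\ra|^2\\
&\le2(1+\|u\|^2)\,|\la1|f_n\ra|^2\lesssim\gamma_n/n\,,
\end{aligned}
\end{equation}
by Bessel's inequality, (F2), and (i). Therefore
$$
\ell_n:=\sum_{k>n}\|g_k-g_{k-1}\|\lesssim\sum_{k>n}\frac{\sqrt{k\gamma_k}}k
\lesssim n^{-1/2}\,.
$$
Thus $g_n$ converges in $L^2$ to a unit vector $G$, and $\|G-g_k\|\le\ell_n$ for $k\ge n$.
By \eqref{normalisation}, $g_k-g_{k-1}$ is orthogonal to $g_k+g_{k-1}$. Hence
$$
|1-\la g_n|G\ra|
=\Big|\sum_{k>n}\big\la g_k-g_{k-1}\,\big|\,G-\tfrac12(g_k+g_{k-1})\big\ra\Big|
\le\ell_n^2\lesssim1/n\,.
$$
Now $\alpha_n=\la g_n|g\ra$ tends to $\alpha:=\la G|g\ra$. By \eqref{offdiagonal},
$0\le1-|\alpha_n|^2\le\|\psi_n\|^2+\|R_n\|^2\to0$. So $|\alpha|=1$, which forces
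$G=\alpha g$, and the last display becomes
\begin{equation}\label{alpha}
|\alpha_n-\alpha|\lesssim1/n\,.
\end{equation}
Finally $\alpha=1$. This is known from \cite{GKT2}, and we give a direct proof in
Appendix \ref{appB}.
\end{proof}

We can now compare $\Phi$ with $\Phi_0$. Define
$$
Q\equiv Q(u):=\Pi\big(\overline g\,(\Id-\Pi)u\big)\,,\qquad c_p:=\la u|f_p\ra\,,\qquad
d_n:=\Big(\sum_{0\le p\ne n}\frac{|c_p|^2}{(p-n)^2}\Big)^{1/2}\,.
$$

\begin{proposition}\label{main}
For $n\ge1$ one has $\sqrt n\,\big(\Phi(u)-\Phi_0(u)\big)_n=\widehat Q(n)+E_n$, where
\begin{equation}\label{majorant}
|E_n|\lesssim n^{-1/2}|\zeta_n|+n^{-s-\tau}d_n\,.
\end{equation}
\end{proposition}

\begin{proof}
Writing $ge_n=\psi_n+\varphi_n$ and expanding $\varphi_n$ in the basis $(f_p)$, we obtain
\begin{equation}\label{key}
\sqrt n\,\zeta_n+\la u|ge_n\ra=\la u|\psi_n\ra+\big(\sqrt n\,\zeta_n+c_n\alpha_n\big)
+\sum_{p\ne n}c_p\la f_p|\varphi_n\ra\,.
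\end{equation}
The first term on the right is $\widehat Q(n)$. Since $\Pi u=-L_u1$, we have
$c_n=-\lambda_n\sqrt{\kappa_n}\,\zeta_n$. By Lemma \ref{scalars} and $\lambda_n=n+O(1)$, the
second term is therefore
$$
\sqrt n\,\zeta_n\Big(1-\frac{\lambda_n}n\sqrt{n\kappa_n}\,\alpha_n\Big)
=O\big(n^{-1/2}|\zeta_n|\big)\,.
$$
By the Cauchy--Schwarz inequality, \eqref{offdiagonal}, and Lemma \ref{quasimode}, the third
has modulus at most $d_n\|R_n\|\lesssim n^{-s-\tau}d_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Boundedness.} Since $Q=[\Pi,\overline g](\Id-\Pi)u$, Lemma \ref{commutator} in
Appendix \ref{appA} gives $\|Q\|_{s+\tau}\lesssim1$. Summing first over $n$, we see that
$\sum_nd_n^2\lesssim\sum_p|c_p|^2=\|\Pi u\|^2$. By \eqref{majorant}, (F3), and $\tau\le1$,
it follows that $\|E\|_{s+\tau}\lesssim1$. Hence
$\|\Phi(u)-\Phi_0(u)\|_{s+1/2+\tau}\lesssim1$.

\smallskip
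\emph{Continuity.} Let $u^{(j)}\to u$ in $H^s_{r,0}$. Then $Q(u^{(j)})\to Q(u)$ in
$H^{s+\tau}$ by Lemma \ref{commutator}, and $E_n(u^{(j)})\to E_n(u)$ for each $n$. We also
have $c(u^{(j)})\to c(u)$ in $\ell^2$, because the components and the norms converge. The
map $c\mapsto d$ is Lipschitz on $\ell^2$ by the triangle inequality and the bound just
proved. Together with (F3), this shows that the right hand side of \eqref{majorant},
evaluated at $u^{(j)}$, converges in $\h^{s+\tau}$. So the tails of $E(u^{(j)})$ are small
in $\h^{s+\tau}$ uniformly in $j$, and $E(u^{(j)})\to E(u)$ in this space.

\smallskip
\emph{Optimality.} Let $0<s\le1/2$ and $\delta:=\min\{s,1/4\}$. Since
$|c_p|\lesssim\sqrt p\,|\zeta_p|$ for $p\ge1$, \eqref{peetre} and (F3) give
$$
\sum_{n\ge1}n^{2\delta}d_n^2\lesssim
\sum_{p\ge0}\la p\ra^{2\delta}|c_p|^2\sum_{k\ne0}|k|^{2\delta-2}<\infty\,.
$$
Thus $E\in\h^{s+\min\{1,\tau+\delta\}}$. Put $\rho:=3/2$ if $s=1/2$. If $s<1/2$, put
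$\rho:=2s+1/2+\e$ with any $0<\e\le\min\{\delta,1/2-s\}$. Then $E\in\h^\rho$ and
$\rho\le s+1$, so it suffices to find $u$, independent of $\e$, with $Q(u)\notin H^\rho$.
Take
$$
u:=-\sum_{k\ge1}\beta_k(e_k+e_{-k})\in H^s_{r,0}\,,\qquad
\beta_k:=k^{-s-1/2}\big(\log(1+k)\big)^{-2/3}\,.
$$
In \eqref{factor} we then have $v=\exp\big(\sum_{k\ge1}\beta_ke_k/k\big)$, so
$\widehat v(k)\ge\beta_k/k$ for $k\ge1$. As $\overline v$ has no positive frequencies and
$\overline v\,\overline g=v$, we have $\Pi(\overline vQ)=\Pi\big(v\,(\Id-\Pi)u\big)$. For
$n\ge2$, the $n$th Fourier coefficient of this function has modulus
$$
\sum_{j\ge1}\widehat v(n+j)\beta_j\ge\frac{\beta_{2n}}{2n}\sum_{j=1}^n\beta_j\gtrsim
\begin{cases}
n^{-2s-1}(\log n)^{-4/3}&\text{if } s<1/2\,,\\
n^{-2}(\log n)^{-1/3}&\text{if } s=1/2\,.
\end{cases}
$$
In both cases $\Pi(\overline vQ)\notin H^\rho$. Since $v\in H^{s+1}$, we conclude that
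$Q\notin H^\rho$.
\end{proof}

\section{Approximations of the flow}\label{sec3}

Let $u_0$ range over a bounded subset of $H^s_{r,0}$. By (F3) and (F4), $u(t)$ stays in a
bounded subset of $H^s_{r,0}$, so implied constants are independent of $t$. By \eqref{Phi0},
(F4), and Theorem \ref{thm3},
\begin{equation}\label{evolution}
\widehat{w(t)}(n)=i\sqrt n\,e^{it\omega_n}\zeta_n(u_0)+\eta_n(t)\quad(n\ge1)\,,\qquad
\|\eta(t)\|_{s+\tau}\lesssim1\,.
\end{equation}
Write $u$, $w$, $g$ for $u(t)$, $w(t)$, $g(u(t))$. By \eqref{gauge},
$\Pi u=igw+[\Pi,g](\overline gu)$. Since $u=2\Re\Pi u$, Lemma \ref{commutator} gives
\begin{equation}\label{reconstruction}
u=2\Re(igw)+q\,,\qquad q:=2\Re\big([\Pi,g](\overline gu)\big)\,,\qquad
\|q\|_{s+\tau}\lesssim1\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
The function $w-w_{L,*}$ has only positive frequencies. By \eqref{evolution}, its $n$th
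Fourier coefficient is $\eta_n(t)-e^{it\omega_n}\eta_n(0)$. Hence
$\|w-w_{L,*}\|_{s+\tau}\lesssim1$. By \eqref{reconstruction}, the same bound holds for
$r_*=2\Re\big(ig(w-w_{L,*})\big)+q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $z:=w-w_L$, so that $r=2\Re(igz)+q$. By \eqref{evolution}, up to a sequence which is
bounded in $\h^{s+\tau}$, the coefficient $\widehat z(n)$ equals
\begin{equation}\label{leading}
i\sqrt n\,\zeta_n(u_0)\,e^{it(n^2-\|u_0\|^2)}\big(e^{it\theta_n}-1\big)\,.
\end{equation}
By (F3), $0\le\theta_n\le2\sum_{k>n}k\gamma_k\lesssim n^{-2s}$. Since
$\sigma\le\min\{2s,\tau\}$, we obtain $\|z\|_{s+\sigma}\lesssim1+|t|$, and then
$\|r\|_{s+\sigma}\lesssim1+|t|$.

Now let $0\le s<1/2$. By (F3) there is $u_0\in H^s_{r,0}$ with
$\zeta_n(u_0)=n^{-s-1}/\log(1+n)$. Then $\theta_n\to0$ and, for $n\ge2$,
$$
\theta_n\ge2n\sum_{2n\le k\le3n}\gamma_k\gtrsim n^{-2s}(\log n)^{-2}\,.
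$$
Fix $t\ne0$ and $\rho:=3s+\e$, where we may assume $0<\e\le1/2-s$, so that $\rho\le s+\tau$.
For large $n$, the modulus of \eqref{leading} is $\gtrsim|t|\,n^{-3s-1/2}(\log n)^{-3}$.
Hence $z\notin H^\rho$. As $\Pi z=z$ and $\Pi\overline z=0$,
$$
\Pi r-igz=i[\Pi,g]z-i[\Pi,\overline g]\overline z+\Pi q\,.
$$
The right hand side lies in $H^{s+\tau}$ by Lemma \ref{commutator}, because $z\in H^s$. If
$r$ were in $H^\rho$, then so would be $gz$ and $z=\overline g(gz)$. Thus $r\notin H^\rho$.
\end{proof}

\appendix

\section{A commutator estimate}\label{appA}

The commutator $[\Pi,h]f:=\Pi(hf)-h\Pi f$ is a difference of two Hankel operators. The
following bound is the usual one for such operators; compare \cite[Appendix A]{GKT}.

\begin{lemma}\label{commutator}
For $h\in H^{s+1}$ and $f\in H^s$, one has
$\|[\Pi,h]f\|_{s+\tau}\lesssim\|h\|_{s+1}\|f\|_s$.
\end{lemma}

\begin{proof}
Up to sign, the $n$th Fourier coefficient of $[\Pi,h]f$ is
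$\sum_j\widehat h(n-j)\widehat f(j)$, where the sum is over $j<0$ if $n\ge0$ and over
$j\ge0$ if $n<0$. In both cases $m:=n-j$ satisfies $|m|=|n|+|j|\ge1$. By the
Cauchy--Schwarz inequality in $j$,
$$
\|[\Pi,h]f\|_{s+\tau}^2\le\|f\|_s^2\sum_{m\ne0}|m|^{2s+2\tau}|\widehat h(m)|^2
\sum_{|j|\le|m|}\la j\ra^{-2s}\,,
$$
and \eqref{tau} completes the proof.
\end{proof}

\section{The limiting phase of the eigenfunctions}\label{appB}

We keep the notation of the proof of Lemma \ref{scalars} and use that proof up to
\eqref{alpha}, with $s=0$. The argument is modelled on the description of finite gap
potentials by polynomials and determinants in \cite{GK}, \cite{GKT2}.

\begin{lemma}
For every $u\in H^0_{r,0}$, one has $\alpha=1$.
\end{lemma}

\begin{proof}
By \eqref{alpha} and (F1), $\alpha$ is a continuous function on $H^0_{r,0}$. It has modulus
one and equals $1$ at $u=0$. So it suffices to show that $\alpha$ is real on a dense set. By
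(F3) we may assume that, for some $N\ge1$, $\gamma_n>0$ for $n\le N$ and $\gamma_n=0$ for
$n>N$. Then \eqref{step} gives $f_n=\alpha ge_n$ for $n\ge N$ and $\tilde f_n=f_n$ for
$n>N$. Hence $(f_n)_{n\le N}$ and $(\tilde f_k)_{k\le N}$ are orthonormal bases of the same
space. We compute the determinant of the transition matrix
$A:=(\la\tilde f_k|f_n\ra)_{0\le k,n\le N}$ in two ways.

By \eqref{shift}, $A_{kn}=x_kb_{kn}y_n$, where $y_n:=\la1|f_n\ra$, $x_0:=b_{0n}:=1$, and
$$
x_k:=-\la\tilde f_k|u\ra\,,\qquad b_{kn}:=(\lambda_n-\lambda_{k-1}-1)^{-1}\in\R\qquad
(1\le k\le N)\,.
$$
The denominators are nonzero because $\gamma_1,\dots,\gamma_N>0$. Since $A_{nn}>0$, each
$x_ny_n$ is real. Therefore $\det A=\det(b_{kn})\prod_nx_ny_n$ is real.

Next let $P_n:=vf_n\in H_+$, with $v$ as in \eqref{factor}. If $n<N\le m$, then
$\la P_n|e_m\ra=\la f_n|gve_m\ra=0$, since $gve_m$ lies in the closed span of the functions
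$ge_j=\overline\alpha f_j$, $j\ge N$. So $P_0,\dots,P_{N-1}$ form a basis of the polynomials
in $e^{ix}$ of degree less than $N$. Let $\Delta\ne0$ be its determinant with respect to
$e_0,\dots,e_{N-1}$. The polynomial $P_N=\alpha\overline ve_N$ has degree $N$ and leading
coefficient $\alpha$. With respect to $e_0,\dots,e_N$, the family $(vf_n)_{n\le N}$
therefore has determinant $\alpha\Delta$. The family
$(v\tilde f_k)_{k\le N}=(v,e_1P_0,\dots,e_1P_{N-1})$ spans the same space and has
determinant $\widehat v(0)\Delta=\Delta$. Thus $\det A=1/\alpha$, and $\alpha$ is real.
\end{proof}

\end{document}
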